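\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cS{\mathcal{S}}
\def\cF{\mathcal{F}}

\begin{document}

\begin{abstract}
Nicola and Rodino characterized, under a separation hypothesis on the
roots $\xi_j(x)$ of the Weyl symbol, the ordinary differential
operators with polynomial coefficients which are globally regular in
the Schwartz class: the condition is that
$|x\Im\xi_j(x)|\to+\infty$ for every $j$. We give a short elementary
proof of their theorem, in its full generality. An explicit change of
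unknowns makes the equation triangular up to $O(1/x)$, and one
differential inequality then yields both implications. We also show
that both implications can fail without the separation hypothesis.
\end{abstract}

\title[An elementary proof of a global regularity criterion]{An
elementary proof of the global regularity criterion for ordinary
differential operators with polynomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and statement of the result}

A solution of a linear ordinary differential equation with polynomial
coefficients may grow exponentially along the real axis, decay
exponentially, or oscillate with an amplitude of polynomial size. It
is natural to ask how the last possibility can be detected from the
symbol. We consider the operators
\begin{equation}\label{op}
P=\sum_{\alpha+\beta\leq m}a_{\alpha,\beta}\,x^\beta D^\alpha,
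\qquad a_{\alpha,\beta}\in\C,\quad a_{m,0}=1,
\end{equation}
with $m\geq1$ and $D=-i\,d/dx$, acting on the Schwartz space $\cS(\R)$
and on the temperate distributions $\cS'(\R)$.

\begin{definition}
The operator $P$ is called globally regular when every $u\in\cS'(\R)$
with $Pu\in\cS(\R)$ belongs to $\cS(\R)$.
\end{definition}

Sufficient conditions of elliptic or hypoelliptic type are classical;
see \cite{shubin,book}. A necessary and sufficient condition was found
by Nicola and Rodino \cite{NR}, and our purpose is to give a simpler
proof of it.

The condition is suggested by the first order equation $Du=b(x)u$,
whose solutions have modulus $C\exp(-\int^x\Im b)$. If $x\Im b(x)$
stays bounded as $x\to+\infty$, a non-zero solution lies between two
powers of $x$. If $|x\Im b(x)|\to+\infty$, it decays or grows faster
than every power.

In general the role of $b$ is played by the roots of the Weyl symbol
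$p$ of $P$, that is, of the polynomial with $P=p^w$ (see \eqref{weyl}
below). It has total degree $m$ and is monic of degree $m$ in $\xi$.
By Puiseux's theorem \cite[Lemma A.1.3]{H2}, on each of the half-lines
$\pm x\gg1$ we have
\begin{equation}\label{fact}
p(x,\xi)=\prod_{j=1}^m(\xi-\xi_j(x)),\qquad
\xi_j(x)=\lambda_jx+\sum_{-\infty<k<\nu}c^\pm_{j,k}|x|^{k/\nu},
\end{equation}
where $\nu$ is a positive integer, $\lambda_j,c^\pm_{j,k}\in\C$, and
the series converge. No power higher than the first occurs, since
$x^{-m}p(x,\lambda x)$ is monic in $\lambda$ with bounded
coefficients. The separation hypothesis of \cite{NR} requires that,
for some $\epsilon>0$ and for large $|x|$,
\begin{equation}\label{sep}
\begin{gathered}
|\xi_j(x)-\xi_k(x)|\gtrsim
\max\{|\xi_j(x)-\lambda_jx|,\ |\xi_k(x)-\lambda_kx|,\
|x|^{-1+\epsilon}\}\\
\text{whenever } j\neq k \text{ and } \lambda_j=\lambda_k\in\R.
\end{gathered}
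\end{equation}
We may and do take $\epsilon\leq1$. Nothing is required of the roots
with $\lambda_j\notin\R$, which may even coincide identically.

\begin{theorem}[Nicola and Rodino {\cite[Theorem 1.2]{NR}}]\label{main}
Under the hypothesis \eqref{sep}, the operator $P$ is globally regular
if and only if
\begin{equation}\label{cond}
|x\Im\xi_j(x)|\to+\infty\quad\text{as }|x|\to+\infty,
\qquad j=1,\dots,m.
\end{equation}
\end{theorem}

The proof in \cite{NR} factorizes $P$, modulo a rapidly decreasing
remainder, once for each real characteristic direction. The factors
come from the formal solution of a nonlinear system followed by a
Borel construction. They are then studied by means of the global wave
front set, metaplectic operators and three classes of
pseudodifferential symbols. We know of no other proof. Buzano and
Oliaro \cite{BO} removed \eqref{sep} when $m=2$, by applying Theorem
\ref{main} and integrating explicitly the equations it does not cover.

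Here we do not factorize $P$. We divide the \emph{symbol} by its
linear factors, and apply the Weyl quantizations of the quotients to
$u$. The resulting functions $v_1,\dots,v_m$ satisfy a triangular
first order system with diagonal $\xi_1,\dots,\xi_m$, up to an error
$O(|v|/x)$. This error never has to be improved, because it is
absorbed when one differentiates $x^\sigma\sum_j\pm|v_j|^2$ with
$|\sigma|$ large. Besides \eqref{fact}, the proof uses only calculus,
the definition of $\cS'(\R)$, the existence and uniqueness theorem for
linear equations, and Gronwall's inequality.

The two devices have classical models. Energy estimates built on
quotients of the symbol come from the theory of hyperbolic equations;
see Peyser \cite{peyser}, who develops the method of Leray and
G{\aa}rding. Indefinite quadratic Lyapunov functions, the rescaling of
a triangular system by powers of a small constant, and the
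construction of a solution as a limit from finite intervals are
familiar in the theory of dichotomies; see \cite{coppel,palmer}. From
\cite{NR} we retain the idea that the Weyl symbol allows one to
subtract the linear part $\lambda_jx$ of a root.

Section 2 reduces the problem to smooth functions of polynomial growth
on a half-line. The first order system is derived in Section 3, and
Theorem \ref{main} is proved in Section 4. Section 5 illustrates the
construction and shows that \eqref{sep} cannot be omitted.

\section{Reduction to a half-line}

We begin by turning temperateness into a pointwise bound. Throughout
the paper $U$ denotes the column vector $(u,u',\dots,u^{(m-1)})$.

\begin{proposition}\label{growth}
If $u\in\cS'(\R)$ and $Pu\in\cS(\R)$, then $u\in C^\infty(\R)$ and
$U(x)$ has at most polynomial growth as $x\to+\infty$.
\end{proposition}

\begin{proof}
We have $U'=AU+G$, where $G\in\cS(\R)^m$ and $A$ is a matrix of
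polynomials of degree at most $m$. Let $Y$ be a fundamental matrix of
$Y'=AY$, and put $\Phi(x,t)=Y(x)Y(t)^{-1}$. Since $(Y^{-1}U)'=Y^{-1}G$
in the sense of distributions, $U$ is smooth and
\begin{equation}\label{duhamel}
U(x)=\Phi(x,t)U(t)-\int_x^t\Phi(x,y)G(y)\,dy.
\end{equation}
Let $x\geq1$ and $x\leq t\leq x+x^{-m}$. We have $\Phi(x,x)=I$,
$\partial_t\Phi=-\Phi A(t)$ and $A(t)=O(x^m)$. Thus $\Phi=O(1)$ by
Gronwall's inequality, and $\partial_t^n\Phi=O(x^{mn})$ by repeated
differentiation. Take $\phi\in C_0^\infty((0,1))$ with integral $1$,
multiply \eqref{duhamel} by $\phi_x(t)=x^m\phi(x^m(t-x))$ and
integrate in $t$. This gives
\[
U(x)=\int\phi_x(t)\Phi(x,t)U(t)\,dt+O(1).
\]
Each Schwartz seminorm of $t\mapsto\phi_x(t)\Phi(x,t)$ is bounded by a
constant times a power of $x$. Since $U$ is temperate, so is the
integral.
\end{proof}

The reflection $x\mapsto-x$ transforms $(-1)^mP$ into an operator of
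the form \eqref{op} with Weyl symbol $(-1)^mp(-x,-\xi)$, whose roots
are $-\xi_j(-x)$. It interchanges the two half-lines in \eqref{sep}
and in \eqref{cond}. Hence it suffices to prove the following two
assertions, under \eqref{sep}.
\begin{itemize}
\item[(A)] If \eqref{cond} holds as $x\to+\infty$, $u\in\cS'(\R)$ and
$Pu\in\cS(\R)$, then $u$ and all its derivatives decrease rapidly as
$x\to+\infty$.
\item[(B)] If \eqref{cond} fails as $x\to+\infty$, then $P$ is not
globally regular.
\end{itemize}
From now on $x$ is large and positive. We write $f\lesssim g$, or
$f=O(g)$, if $|f(x)|\leq Cg(x)$ for $x\geq x_0$, where \emph{neither
$C$ nor $x_0$ depends on the function $u$}.

Let $\cF$ be the field of germs at $+\infty$ of convergent series
$\sum_{-\infty<k\leq k_0}c_kx^{k/\nu}$. It contains the roots $\xi_j$
and is closed under differentiation. Comparison of leading terms shows
that
\begin{equation}\label{der}
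|a^{(n)}|\lesssim x^{-n}|a|\qquad\text{for each }a\in\cF,\ n\geq0.
\end{equation}

We need the Weyl quantization only for polynomials in $\xi$. For
$q=\sum_\alpha q_\alpha(x)\xi^\alpha$ it is the differential operator
\begin{equation}\label{weyl}
q^wu(x)=\sum_\alpha D_y^\alpha
\Big[q_\alpha\Big(\frac{x+y}2\Big)u(y)\Big]\Big|_{y=x}.
\end{equation}
The chain rule and Leibniz' formula give respectively, for $a=a(x)$,
\begin{align}
D\,q^w&=(\xi q)^w-\frac i2(\partial_xq)^w,\label{w1}\\
(aq)^w&=\sum_{n\geq0}\frac{D^na}{2^nn!}\,(\partial_\xi^nq)^w.\label{w2}
\end{align}
All sums over $n$, here and below, are finite.

\section{Triangularization of the operator}

Number the roots so that $\lambda_j\notin\R$ for $j\leq r$ and
$\lambda_j\in\R$ for $j>r$, where $0\leq r\leq m$. Fix $\delta>0$ such
that $\delta<|\Im\lambda_j|$ for $1\leq j\leq r$. We use polynomials
of Newton type for the first group of roots and of Lagrange type for
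the second:
\begin{equation}\label{basis}
e_j=\begin{cases}
(\delta x)^{j-1}\prod_{k>j}(\xi-\xi_k)&\text{if }0\leq j\leq r,\\[3pt]
\prod_{k\neq j}(\xi-\xi_k)&\text{if }r<j\leq m.
\end{cases}
\end{equation}
The polynomial $e_0=p/(\delta x)$ is only a notational convenience.
Setting $j^*=j-1$ for $1\leq j\leq r$ and $j^*=0$ for $j>r$, we have
\begin{equation}\label{chain}
(\xi-\xi_j)e_j=\delta x\,e_{j^*},\qquad 1\leq j\leq m.
\end{equation}

Let $E$ be the $\cF$-vector space of polynomials in $\xi$ of degree
less than $m$. Then $e_1,\dots,e_m$ is a basis of $E$. Indeed, for
$k>r$ the root $\xi_k$ is simple by \eqref{sep}, so $e_k$ is the only
one of these polynomials which does not vanish at $\xi=\xi_k$; and
$e_1,\dots,e_r$ have distinct degrees. For $q=\sum_{j=1}^ma_je_j\in E$
we put
\[
\|q\|=\sum_{j=1}^m|a_j(x)|.
\]
This is a function of $x$. It satisfies the triangle inequality, and
$\|aq\|=|a|\,\|q\|$ for $a\in\cF$.

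Let $I_j$ be the set of the indices $k$ which occur in the product
defining $e_j$. For $k\in I_j$ put $e_{j,k}=e_j/(\xi-\xi_k)\in E$, so
that $\partial_\xi e_j=\sum_{k\in I_j}e_{j,k}$.

\begin{lemma}\label{quot}
For $k\in I_j$ we have
\begin{gather}
\|e_{j,k}\|\lesssim x^{-1}\qquad\text{if }0\leq j\leq r,\label{q1}\\
\big(|\xi_j-\lambda_jx|+|\xi_k-\lambda_jx|+x^{-1+\epsilon}\big)
\|e_{j,k}\|\lesssim1\qquad\text{if }1\leq j\leq m.\label{q2}
\end{gather}
In particular,
\begin{equation}\label{q3}
\|\partial_\xi q\|\lesssim x^{1-\epsilon}\|q\|
\qquad\text{for each }q\in E.
\end{equation}
\end{lemma}

\begin{proof}
Dividing \eqref{chain} by $\xi-\xi_k$ we find
\begin{equation}\label{rec}
(\xi_j-\xi_k)\,e_{j,k}=e_j-\delta x\,e_{j^*,k},
\qquad 1\leq j\leq m,\ k\in I_j.
\end{equation}
Fix $k$. By \eqref{chain} we also have $e_{k^*,k}=e_k/(\delta x)$, so
\eqref{q1} holds for $j=k^*$. If $k\leq r$, this is the case $j=k-1$,
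and \eqref{rec} allows us to descend from $j$ to $j-1$, because
$|\xi_j-\xi_k|\lesssim x$. If $k>r$, it is the case $j=0$, and
\eqref{rec} allows us to ascend from $j-1$ to $j\leq r$, because
$\lambda_j\neq\lambda_k$ and so $|\xi_j-\xi_k|\gtrsim x$. This proves
\eqref{q1}.

The first factor in \eqref{q2} is always $O(x)$, so \eqref{q2} follows
for $j\leq r$. For $j>r$ that factor is $O(|\xi_j-\xi_k|)$: this is
clear if $\lambda_k\neq\lambda_j$, and it is \eqref{sep} if
$\lambda_k=\lambda_j$. Moreover
$|\xi_j-\xi_k|\,\|e_{j,k}\|\leq1+\delta x\|e_{0,k}\|\lesssim1$ by
\eqref{rec} and \eqref{q1}. Thus \eqref{q2} holds in all cases. It
implies $\|\partial_\xi e_j\|\lesssim x^{1-\epsilon}$, whence
\eqref{q3}, since $\partial_\xi$ is $\cF$-linear.
\end{proof}

For a smooth function $u$ we now introduce the unknowns
\[
v_j=e_j^wu\quad(1\leq j\leq m),\qquad |v|^2=\sum_{j=1}^m|v_j|^2.
\]
Although $q\mapsto q^w$ is not $\cF$-linear, it can be estimated as if
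it were.

\begin{lemma}\label{quant}
For each $q\in E$ we have $|q^wu|\lesssim\|q\|\,|v|$.
\end{lemma}

\begin{proof}
Put $W=\sum_{j=1}^m\sum_{n\geq0}x^{-n}|(\partial_\xi^ne_j)^wu|$.
Expanding $q$ in the basis and using \eqref{w2} and \eqref{der}, we
get $|q^wu|\lesssim\|q\|W$. Apply this to the polynomials
$\partial_\xi^ne_j$ with $n\geq1$, for which
$x^{-n}\|\partial_\xi^ne_j\|\lesssim x^{-\epsilon}$ by \eqref{q3}. The
result is
\[
W\leq\sum_{j=1}^m|v_j|+Cx^{-\epsilon}W.
\]
Hence $W\lesssim|v|$.
\end{proof}

We may take $q=1,\xi,\dots,\xi^{m-1}$ in the lemma. On the other hand,
$e_1^w,\dots,e_m^w$ have order less than $m$ and coefficients in
$\cF$. Therefore, for some $\kappa\geq0$,
\begin{equation}\label{equiv}
x^{-\kappa}|U|\lesssim|v|\lesssim x^{\kappa}|U|.
\end{equation}

\begin{proposition}\label{system}
For every smooth function $u$,
\[
(D-\xi_j)v_j=\begin{cases}
\delta x\,v_{j-1}+O(|v|/x)&\text{if }2\leq j\leq r,\\
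Pu+O(|v|/x)&\text{otherwise}.
\end{cases}
\]
\end{proposition}

\begin{proof}
Write $\xi_j=\lambda_jx+\eta_j$. From \eqref{w1}, \eqref{w2} with
$a=\xi_j$, and \eqref{chain}, we obtain
\begin{equation}\label{comp}
(D-\xi_j)e_j^w=(\delta x\,e_{j^*})^w
-\frac i2\big((\partial_x+\lambda_j\partial_\xi)e_j\big)^w
+\sum_{n\geq1}\frac{D^n\eta_j}{2^nn!}(\partial_\xi^ne_j)^w.
\end{equation}
Since $e_j=(\delta x)^{j^*}\prod_{k\in I_j}(\xi-\xi_k)$, we have
\[
(\partial_x+\lambda_j\partial_\xi)e_j
=\frac{j^*}x\,e_j-\sum_{k\in I_j}(\xi_k-\lambda_jx)'\,e_{j,k},
\]
and so $\|(\partial_x+\lambda_j\partial_\xi)e_j\|\lesssim x^{-1}$ by
\eqref{der} and \eqref{q2}. For $n\geq1$, the estimates \eqref{der},
\eqref{q3} and \eqref{q2} give
\[
|D^n\eta_j|\,\|\partial_\xi^ne_j\|
\lesssim x^{-n}|\eta_j|\,x^{n-1}\|\partial_\xi e_j\|\lesssim x^{-1}.
\]
By Lemma \ref{quant}, the last two terms of \eqref{comp}, applied to
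$u$, are thus $O(|v|/x)$. The first term is $P$ if $j^*=0$. Otherwise
$2\leq j\leq r$, and
\[
(\delta x\,e_{j-1})^wu
=\delta x\,v_{j-1}-\frac{i\delta}2(\partial_\xi e_{j-1})^wu
=\delta x\,v_{j-1}+O(|v|/x)
\]
by \eqref{w2}, \eqref{q1} and Lemma \ref{quant}.
\end{proof}

\section{Proof of the main result (Theorem \ref{main})}

By \eqref{fact}, $x\Im\xi_j(x)$ has a limit in $[-\infty,+\infty]$ as
$x\to+\infty$. Let $J_+$, $J_-$, $J_0$ be the sets of the indices $j$
for which this limit is $+\infty$, $-\infty$, or finite, respectively.
Then \eqref{cond} holds at $+\infty$ exactly when $J_0=\emptyset$. For
a smooth function $u$ and a real number $\sigma\neq0$ we define
\[
H_\sigma=x^\sigma\Big(\sum_{j\in J_-}|v_j|^2-\sum_{j\in J_+}|v_j|^2
+\operatorname{sgn}(\sigma)\sum_{j\in J_0}|v_j|^2\Big).
\]

\begin{proposition}\label{energy}
If $|\sigma|$ is large enough, there is $x_\sigma$, independent of
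$u$, such that
\begin{equation}\label{en}
H_\sigma'\geq x^{\sigma-1}|v|^2-x^{\sigma+1}|Pu|^2
\qquad\text{for }x\geq x_\sigma.
\end{equation}
\end{proposition}

\begin{proof}
With $g_j=(D-\xi_j)v_j$ we have
\[
(|v_j|^2)'=-2(\Im\xi_j)|v_j|^2-2\Im(g_j\overline{v_j}).
\]
Put $\delta_j=\delta$ for $j\leq r$ and $\delta_j=0$ for $j>r$.
Proposition \ref{system} and the inequality $2ab\leq a^2+b^2$ give
\[
2x\sum_{j=1}^m|g_j||v_j|
\leq\sum_{j=1}^m(2\delta_jx^2+C)|v_j|^2+x^2|Pu|^2.
\]
Hence, if $s_j=\pm1$ denotes the sign of $|v_j|^2$ in $H_\sigma$,
\[
x^{1-\sigma}H_\sigma'\geq\sum_{j=1}^m
\big(s_j\sigma-2s_jx\Im\xi_j-2\delta_jx^2-C\big)|v_j|^2-x^2|Pu|^2,
\]
with $C$ independent of $\sigma$. If $j\in J_0$, then $\delta_j=0$,
$x\Im\xi_j$ is bounded and $s_j\sigma=|\sigma|$, so the coefficient of
$|v_j|^2$ is at least $1$ when $|\sigma|$ is large. If $j\in J_\pm$,
the coefficient equals $2x(|\Im\xi_j|-\delta_jx)+s_j\sigma-C$ for
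large $x$. This tends to $+\infty$ with $x$, by the choice of $\delta$
when $j\leq r$ and by the definition of $J_\pm$ when $j>r$.
\end{proof}

Both (A) and (B) follow by using \eqref{en} first with $\sigma=-N$ and
then with $\sigma=N$, for large $N$.

\subsection{Sufficient condition}
Let $J_0=\emptyset$, $u\in\cS'(\R)$ and $f=Pu\in\cS(\R)$. By
Proposition \ref{growth} and \eqref{equiv}, $|v|$ has at most
polynomial growth. So, for every sufficiently large $N$, we have
$H_{-N}(x)\to0$ as $x\to+\infty$. Integrate \eqref{en} with
$\sigma=-N$ from $x$ to $+\infty$. Since $J_0=\emptyset$, we obtain
for large $x$
\[
H_N(x)=x^{2N}H_{-N}(x)\leq x^{2N}\int_x^\infty t^{1-N}|f|^2\,dt
\leq\int_1^\infty t^{N+1}|f|^2\,dt<\infty.
\]
Thus $H_N$ is bounded above, and integration of \eqref{en} with
$\sigma=N$ gives
\[
\int_{x_N}^\infty x^{N-1}|v|^2\,dx<\infty.
\]
As $N$ is arbitrarily large, \eqref{equiv} shows that
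$x^\beta u^{(\alpha)}\in L^2(1,\infty)$ for all $\beta$ and all
$\alpha<m$. The equation $Pu=f$ and its derivatives extend this to all
$\alpha$. Each function $x^\beta u^{(\alpha)}$ is then in
$L^2(1,\infty)$ together with its derivative, and is therefore bounded
on $(1,\infty)$. This proves (A).

\subsection{Necessary condition}
Let $J_0\neq\emptyset$. Fix $N>0$ and then $x_0$ so large that
\eqref{equiv}, and \eqref{en} with $\sigma=\pm N$, hold on
$[x_0,\infty)$. The solutions of $Pu=0$ on $\R$ form a space of
dimension $m$, on which $u\mapsto|v(x_0)|$ is a norm by \eqref{equiv}.
For $T>x_0$ the linear conditions
\[
v_j(x_0)=0\quad(j\in J_+),\qquad v_j(T)=0\quad(j\in J_-)
\]
are fewer than $m$, so they are satisfied by a solution $u_T$ of norm
$1$. For this solution $H_{-N}(T)\leq0$ and
$H_{-N}(x_0)\geq-x_0^{-N}$. Hence \eqref{en} with $\sigma=-N$ gives
\[
\int_{x_0}^Tx^{-N-1}|v|^2\,dx\leq x_0^{-N}.
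\]
The unit sphere is compact, so along a sequence $T\to+\infty$ the
$u_T$ converge to a solution $u$, locally uniformly with all
derivatives. The limit satisfies
\[
\int_{x_0}^\infty x^{-N-1}|v|^2\,dx\leq x_0^{-N},\qquad
|v(x_0)|=1,\qquad v_j(x_0)=0\quad(j\in J_+).
\]
The last two properties give $H_N(x_0)=x_0^N$, and $H_N$ is
non-decreasing by \eqref{en}. Therefore
\[
x^N|v(x)|^2\geq H_N(x)\geq x_0^N\qquad\text{for }x\geq x_0.
\]
In view of \eqref{equiv}, we have shown that
$x^{-M}u\in L^2(x_0,\infty)$ for some $M$, and that $U$ is not rapidly
decreasing at $+\infty$. Let $\chi\in C^\infty(\R)$ vanish for $x<0$
and equal $1$ for $x>1$. Then $\chi u\in\cS'(\R)\setminus\cS(\R)$,
while $P(\chi u)\in C_0^\infty(\R)$. This proves (B), and with it
Theorem \ref{main}.\qed

\section{Examples and remarks}

We illustrate the construction on an Airy operator, and then use the
cube of this operator to test the hypothesis \eqref{sep}.

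\begin{example}\label{airy}
Let $B=D^2-x-c$, with $c\in\C$. Its Weyl symbol $b=\xi^2-x-c$ has the
roots $\pm\omega$, where $\omega=\sqrt{x+c}$. Here $r=0$,
$v_1=(D+\omega)u$ and $v_2=(D-\omega)u$, and Proposition \ref{system}
takes the exact form
\[
(D-\omega)v_1=Bu-\frac{i(v_1-v_2)}{4(x+c)},\qquad
(D+\omega)v_2=Bu+\frac{i(v_1-v_2)}{4(x+c)}.
\]
The hypothesis \eqref{sep} holds. As $x\to-\infty$ we have
$|\Im\omega|\sim|x|^{1/2}$, while as $x\to+\infty$ we have
$\Im\omega=\frac12(\Im c)x^{-1/2}+O(x^{-3/2})$. So \eqref{cond} holds,
and $B$ is globally regular, exactly when $c\notin\R$.
\end{example}

\begin{remark}
The conclusion of Theorem \ref{main} holds without \eqref{sep} for
constant coefficients \cite{NR} and for $m=2$ \cite{BO}. For $m=6$,
however, \emph{neither implication is true without \eqref{sep}}. Let
$B$ and $b$ be as in Example \ref{airy}. For every polynomial $h$ in
one variable, \eqref{w1} and \eqref{w2} give
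\[
B\,h(b)^w=\Big(b\,h(b)-\frac14h''(b)\Big)^w.
\]
Hence $B^2=(b^2)^w$ and $B^3=(b^3-\frac12)^w$.

First choose $c\notin\R$ with $c^3=\frac12$, and let
$P=(b^3)^w=B^3+\frac12$. The roots of its Weyl symbol are $\pm\omega$,
each of multiplicity three, so \eqref{cond} holds. The Airy function
$u(x)=\operatorname{Ai}(-x)$ is temperate and not in $\cS(\R)$, since
its Fourier transform has modulus one. It satisfies $Bu=-cu$, hence
$Pu=0$. Thus $P$ is not globally regular.

Next choose $c\notin\R$ with $c^3=-\frac12$, and let $P=B^3$. This
operator is globally regular, because $B$ is. But its Weyl symbol
$b^3-\frac12$ vanishes at $\xi=\pm\sqrt x$, so \eqref{cond} fails as
$x\to+\infty$.
\end{remark}

\end{document}
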